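\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\cc}{\mathbb C}
\newcommand{\bb}{\mathbb B}
\newcommand{\ch}{\mathcal H}
\newcommand{\cb}{\mathcal B}
\newcommand{\cn}{\mathcal N}
\newcommand{\db}{\overline\partial}
\newcommand{\av}{\operatorname{av}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}

\title{Zero sets of $\ch^p$ and Nevanlinna functions in lineally convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A divisor in a lineally convex domain of finite type is the zero set of an $\ch^p$ function as soon as its Euclidean area, weighted by the distance to the boundary, is a Carleson measure. The tangential conditions of Varopoulos, Alexandre and Charpentier--Dupain are thus unnecessary, which is new even in the ball. We obtain the optimal order of $p$, and show that the theorem fails without finite type. On the other hand, the Blaschke condition characterizes the zero sets of the Nevanlinna class in every bounded lineally convex domain with $C^2$ boundary, of finite type or not.
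\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Zero sets of functions in the Nevanlinna and Hardy classes}
Throughout, $D\subset\cc^n$, $n\ge2$, is a bounded domain with $C^2$ boundary which is \emph{lineally convex}: no complex tangent hyperplane to $bD$ meets $D$. Convex domains have this property. Let $d$ be the distance to $bD$, let $D_t=\{z\in D:d(z)>t\}$, and let $\sigma$ denote surface measure. A holomorphic function $f$ is in the Nevanlinna class $\cn(D)$, respectively in $\ch^p(D)$, if the integrals of $\log^+|f|$, respectively of $|f|^p$, over $bD_t$ stay bounded as $t\to0$.

Let $X$ be a divisor in $D$ and $f_0$ a holomorphic function with divisor $X$. We view the Lelong current $\theta$ of $X$ as the complex Hessian of $u_0=\log|f_0|$, a positive Hermitian matrix of measures. Its trace is a constant multiple of the area of $X$, counted with multiplicities. Put
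$$\mu=d\cdot\tr\theta .$$
The Blaschke condition $\mu(D)<\infty$ is necessary for $X$ to be the divisor of a function in $\cn(D)$. It is sufficient in strictly pseudoconvex domains \cite{He,Sk}, in pseudoconvex domains of finite type in $\cc^2$ \cite{CNS}, and in convex \cite{BCD,Cu,DM} and lineally convex \cite{CDM} domains of finite type. In infinite type, Khanh and Raich \cite{KR} treat a class of convex domains in $\cc^2$ whose flatness is limited by an integral condition.

\subsection{Varopoulos' result and its extensions}
For $z\in D$ and $v\in\cc^n$, let $1/|v|_z$ be the largest $r$ such that $z+\lambda v\in D$ for $|\lambda|<r$. Then $|\cdot|_z$ is a norm (Lemma \ref{basic}). Let $V(z)$ be the volume of its unit ball.

\begin{definition}
A positive measure $\omega$ on $D$ is a Carleson measure if
$$\|\omega\|:=\sup_{z\in D}\frac{d(z)}{V(z)}\,\omega\bigl(\{\zeta\in D:|\zeta-z|_z<2\}\bigr)<\infty .$$
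\end{definition}

In finite type this is the usual notion, defined with the polydiscs of McNeal \cite{McN} and Conrad \cite{Co}. Put $|\theta|_z=\sup_{|v|_z\le1}\theta(v,v)$, computed on densities with respect to $\tr\theta$, and
$$\mu^*=|\theta|_z/d(z).$$
This measure dominates $\mu$ up to a constant, and gives much more weight to the tangential components of $\theta$. The uniform Blaschke condition asks that $\mu^*$ be a Carleson measure. It implies that $X$ is the divisor of an $\ch^p$ function for some $p>0$. This was proved by Varopoulos \cite{Va} in strictly pseudoconvex domains (see also \cite{AC}), by Alexandre \cite{Al} in convex domains of finite type, and by Charpentier and Dupain \cite{CD} in lineally convex domains of finite type. The last is the most general result known to us.

\subsection{Main results}
For $\zeta\in D$ set $R(z,\zeta)=1+|z-\zeta|_\zeta$, and define the balayage of $\omega$ by
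$$\cb_N\omega(z)=\int_D R(z,\zeta)^{-N}\frac{d(\zeta)}{V(\zeta)}\,d\omega(\zeta),\qquad z\in\overline D .$$

\begin{theorem}[{\bf Main Theorem}]\label{main}
Let $D$ be $C^\infty$-smooth, lineally convex and of finite type, and let $\mu(D)<\infty$. For every $N$, $X$ is the divisor of a function $f$ such that
$$\log|f|\le C\bigl(\mu(D)+\cb_N\mu\bigr)\quad\text{on }D,\qquad C=C(D,N).$$
If $\mu$ is a Carleson measure, then $X$ is the divisor of a function in $\ch^p(D)$ with $p=c(D)/\|\mu\|$.
\end{theorem}

The next theorem has no hypothesis on the type.

\begin{theorem}\label{gen}
Let $D$ be bounded and lineally convex with $C^2$ boundary.
\begin{enumerate}
\item[(a)] $X$ is the divisor of a function in $\cn(D)$ if and only if $\mu(D)<\infty$.
\item[(b)] If $\mu(D)<\infty$, then for every $N$, $X$ is the divisor of a function $f$ with $\log|f|\le C(\mu(D)+\cb_N\mu^*)$. In particular $f\in\ch^p(D)$ for some $p>0$ if $\exp(\varepsilon\cb_N\mu^*)\in L^1(bD)$ for some $\varepsilon>0$.
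\end{enumerate}
\end{theorem}

In finite type the last condition follows from the uniform Blaschke condition, for large $N$ (Subsection \ref{carl}). One would like the Carleson condition on $\mu$ to suffice in every smooth convex domain, and for every $p$. Both hopes are false.

\begin{theorem}\label{ex}
\begin{enumerate}
\item[(a)] In the ball of $\cc^2$ there is a divisor for which $\mu$ is a Carleson measure and the uniform Blaschke condition fails.
\item[(b)] In the ball of $\cc^2$ there are divisors with $\|\mu\|$ finite and arbitrarily large which are not divisors of $\ch^p$ functions for $p>C/\|\mu\|$.
\item[(c)] There are a $C^\infty$-smooth bounded convex domain in $\cc^2$ and a divisor for which $\mu$ is a Carleson measure, but which is not the divisor of a function in any $\ch^p$, $p>0$.
\end{enumerate}
\end{theorem}

We do not know whether, in infinite type, the Carleson condition on $\mu^*$ alone gives an $\ch^p$ function.

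\subsection{Scheme of the proofs}
We look for a pluriharmonic $h$ such that $u=u_0-h$ is small. The usual method solves a $d$-equation and then a $\db$-equation. We reverse the order. Assume $0\in D$ and let $E=\sum z_j\partial/\partial z_j$. In Section \ref{S2} we solve $\db(Eu)=\theta(E,\cdot)$ with a Berndtsson--Andersson kernel. Its weights decay in all directions, in the spirit of the Bergman kernel weights of \cite{Cu}. We then integrate along complex lines through $0$.

In Section \ref{S3} we follow local means of $u$ towards the boundary. In finite type they lose, at each scale, a fixed fraction of the local mass of $\theta$, and this loss absorbs the tangential terms. In Section \ref{S4} we replace the kernel by $L^2$ estimates, and improve a majorant of $u$ by iteration. The use of Green's formula there is modelled on the Bellman function proofs of maximal inequalities for martingales. Section \ref{S5} contains the examples.

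\section{The $\db$-equation}\label{S2}
Constants in $\ls$ and $\approx$ depend only on $D$ and on the exponents fixed along the way. We write $\av_A$ for the mean over $A$, and $M=\mu(D)$.

\subsection{Some tools for lineally convex domains}
By \cite[\S\S2.3--2.5]{APS}, $D$ is pseudoconvex and homeomorphic to a ball. Its nonempty intersections with complex lines, and its images under nonconstant complex affine functions, are simply connected domains. So $f_0$ exists, and $u_0-h$ is of the form $\log|f|$ for every pluriharmonic $h$. For small $t$, $D_t$ is also lineally convex, since its complex tangent hyperplanes are at distance $t$ from parallel ones of $D$.

Let $\rho$ be a $C^2$ defining function equal to the signed distance near $bD$. For $\xi\in bD$ let $\ell_\xi(z)=\sum\frac{\partial\rho}{\partial z_j}(\xi)(\xi_j-z_j)$.

\begin{lemma}\label{basic}
We have $|v|_z=\max_\xi|d\ell_\xi(v)|/|\ell_\xi(z)|$. For $z,\zeta\in D$, $w\in\cc^n$ and $R=R(z,\zeta)$,
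$$d(z)\le R\,d(\zeta),\quad |v|_\zeta\le R|v|_z,\quad V(z)\le R^{2n}V(\zeta),\quad R(w,\zeta)\le R\cdot R(w,z).$$
If $|z-\zeta|_\zeta\le\frac12$, then $d$, the norms and $V$ are comparable at $z$ and $\zeta$.
\end{lemma}
\begin{proof}
A disc centered at $z$ lies in $D$ exactly when it meets no hyperplane $\{\ell_\xi=0\}$. This gives the formula. Hence $|\ell_\xi(z)/\ell_\xi(\zeta)-1|\le|z-\zeta|_\zeta$. The rest follows, since $d$ is the least distance to these hyperplanes.
\end{proof}

Clearly $|v|\ls|v|_z\le|v|/d(z)$, so $V\gs d^{2n}$. For small $t\ge0$,
\begin{equation}\label{int}
\int_{\cc^n}R(\cdot,\zeta)^{-2n-1}\ls V(\zeta),\qquad\int_{bD_t}R(\cdot,\zeta)^{-2n-1}d\sigma\ls\frac{V(\zeta)}{d(\zeta)}.
\end{equation}
The second bound follows from the first by thickening $bD_t$ to a shell of width $c\,d(\zeta)$.

For $x\in bD$ we have $E\rho(x)=\ell_x(0)\ne0$. Put
$$x_t=(1-t\beta(x))x,\qquad\beta=1/(2E\rho),\qquad0<t\le t_*,$$
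with $t_*$ small. Then $(x,t)\mapsto x_t$ is a $C^1$ parametrization of a collar, with Jacobian $\approx1$ and $d(x_t)\approx t$. For real $u$ we have $|\partial_tu(x_t)|\ls|Eu(x_t)|$. For $t\le t'$, Lemma \ref{basic} gives
\begin{equation}\label{mono}
R(x_t,x_{t'})\ls1,\qquad|v|_{x_{t'}}\ls|v|_{x_t},\qquad V(x_{t'})\ls(t'/t)^{2n}V(x_t).
\end{equation}
Finite type enters through the following known estimate \cite{Co}.

\begin{lemma}\label{ft}
If $D$ is smooth of type at most $m$, then $|v|_{x_{t'}}\ls(t/t')^{1/m}|v|_{x_t}$ for $t\le t'\le t_*$.
\end{lemma}
\begin{proof}
Let $|v|=1$ and $\omega(z,r)=\max_{|\lambda|\le r}|\rho(z+\lambda v)-\rho(z)|$. By Taylor's formula, for small $r$ we have $\omega(z,r)\approx\sum_{j=1}^mc_jr^j$ with $c_j\ge0$ and $\sum c_j\gs1$. For $r=1/|v|_{x_t}$, Lemma \ref{basic} gives $\omega(x_t,r)\ls t$, so $r\ls t^{1/m}$. Let $q=c(t'/t)^{1/m}$ with $c$ small. If $q\ge1$, then $\omega(x_{t'},qr)\ls q^mt+t'qr$, so $\omega(x_{t'},qr)<d(x_{t'})$ and $|v|_{x_{t'}}\le1/(qr)$. If $q<1$, use \eqref{mono}.
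\end{proof}

Choose, measurably in $z$, Hermitian norms with $|v|_z\le\|v\|_z\ls|v|_z$, and let $B_r(z)=\{w:\|w-z\|_z<r\}$. Fix a small $s>0$ and write
$$B(z)=B_s(z),\qquad B'(z)=B_{\sqrt s}(z),\qquad B''(z)=B_{1/2}(z).$$
A maximal separated family provides points $z_j$ such that the balls $B_j=B(z_j)$ cover $D$ and the balls $B_j''$ have bounded overlap. Put $d_j=d(z_j)$ and $\sigma_j=V(z_j)/d_j$. Let $\chi_j\in C_c^\infty(B_{2s}(z_j))$ be a partition of unity with $|d\chi_j(v)|\ls|v|_{z_j}$.

We apply to these balls, after an affine map, three standard facts about a plurisubharmonic function $u$ on the unit ball $\bb$.
\begin{enumerate}
\item[(L1)] There is a pluriharmonic $h$ with $\|u-h\|_{W^{1,1}(\bb/2)}\ls\int_\bb\Delta u$. (Subtract the Newton potential of $\Delta u$. The remainder is harmonic, and its complex Hessian is controlled by $\int_\bb\Delta u$.)
\item[(L2)] If $\int_\bb|u|\le\lambda$, then $\sup_{\bb/2}u\ls\lambda$, $\|u\|_{L^2(\bb/2)}\ls\lambda$ and $\int_{\bb/2}e^{-u/(C\lambda)}\ls1$ (see \cite[Theorem 4.4.5]{H1}).
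\item[(L3)] The mean of $u$ over a complex ellipsoid centered at $0$ increases with the ellipsoid. (Diagonalize two nested ellipsoids simultaneously and average over tori.) Also $\av_\bb u-\av_{\bb/4}u\gs\int_{\bb/2}\Delta u$.
\end{enumerate}

\subsection{Peak functions}
Fix $j$. Among the functions $\ell_\xi/\ell_\xi(z_j)$, consider those whose differential has norm exactly $1$ with respect to $|\cdot|_{z_j}$. Their differentials form a compact norming set. Choose $p_1,\dots,p_n$ among them maximizing $|\det(dp_i)|$. By Cramer's rule, $\sum_i|dp_i(v)|\approx|v|_{z_j}$.

We use the square root argument of Koebe's theorem. The domain $p_i(D)$ is simply connected, omits $0$ and contains the disc $|\lambda-1|<1$. So it carries a square root with $\sqrt1=1$, whose range contains the disc $|\lambda-1|<0.4$ and is disjoint from its own negative. For $\zeta\in B_j''$ we have $|\sqrt{p_i(\zeta)}-1|<0.3$. Therefore
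$$|\sqrt{p_i(\zeta)}+\sqrt{p_i(z)}|\approx(1+|p_i(z)|)^{1/2},\qquad z\in D.$$
Put
$$\gamma_i(\zeta,z)=\frac{2\sqrt{p_i(\zeta)}}{\sqrt{p_i(\zeta)}+\sqrt{p_i(z)}}=1+\frac{dp_i(\zeta-z)}{(\sqrt{p_i(\zeta)}+\sqrt{p_i(z)})^2},\qquad G_j=\gamma_1\cdots\gamma_n .$$
Telescoping the product gives a $(1,0)$-form $q_j$, holomorphic on $B_j''\times D$, with
\begin{equation}\label{hefer}
G_j=1+\langle q_j,\zeta-z\rangle,\qquad|q_j|_\zeta\ls1,\qquad|G_j|\ls R(z,\zeta)^{-1/2}.
\end{equation}
Here and below, forms are measured in the norms induced by $|\cdot|_\zeta$.

Choose also $p_0$ in the same family with $|dp_0(E(z_j))|=|E(z_j)|_{z_j}$, and put $g_j(z)=(\gamma_0^{2n}\gamma_1\cdots\gamma_n)(z_j,z)^{2n+1}$. Then $g_j(z_j)=1$, and
\begin{gather}
R(\cdot,z_j)^{-C}\ls|g_j|^2\ls R(\cdot,z_j)^{-2n-1},\qquad|g_j|\approx|g_j(z)|\ \text{ on each }B''(z),\label{g1}\\
|Eg_j|\gs1/d_j\ \text{ on }B_j,\quad\text{if }d_j\le t_*.\label{g2}
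\end{gather}
For \eqref{g2}, note that $d\log\gamma_i=-dp_i/4$ at $z_j$, so the factor $\gamma_0^{2n}$ dominates, and that $|E(z_j)|_{z_j}\approx1/d_j$. Cauchy's estimates extend the bound from $z_j$ to $B_j$ when $s$ is small.

\subsection{Solution of the equation}
\begin{lemma}\label{lines}
Let $u_0$ be plurisubharmonic and $H$ holomorphic on $D_t$, with $t\ge0$ small. There is a pluriharmonic $h$ on $D_t$ such that $u=u_0-h$ satisfies $Eu=Eu_0-H+H(0)$. Moreover, for each $\Omega\Subset D$ there is $\Omega'\Subset D$, depending only on $\Omega$, such that if $\Omega'\subset D_t$ then
$$|H(0)|+\int_\Omega|u|\le C_\Omega\int_{\Omega'}\bigl(|Eu_0-H|+\Delta u_0\bigr).$$
\end{lemma}
\begin{proof}
Let $g(z)=\int(H(\lambda z)-H(0))\,d\lambda/\lambda$, along a path from $0$ to $1$ in the simply connected domain $\{\lambda:\lambda z\in D_t\}$. Then $g$ is holomorphic and $Eg=H-H(0)$. Take $h=2\operatorname{Re}g+c$.

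Let $U$ be a small Euclidean ball about $0$. Green's formula gives $|\av_UEu_0|\ls\int_U\Delta u_0$, which bounds $H(0)=\av_UH$. On $U$, write $u$ as the Newton potential of $\Delta u|_U$ plus a harmonic function $v$, and choose $c$ so that $v(0)=0$. The harmonic function $2\operatorname{Re}Ev=r\partial_rv$ vanishes at $0$ and has controlled $L^1$ norm. Thus $v$ is controlled on $U/2$. Finally, each $z\in D$ is joined to $U/2$ by a path $\lambda(r)z$ in $D$ with $\lambda(r)\neq0$, and the same $\lambda$ serves for nearby points. Integrate $Eu$ along these paths and use compactness.
\end{proof}

Let $\eta=\db Eu_0=\theta(E,\cdot)$, and introduce the measures
$$\alpha=\frac dV\,\mu,\qquad\nu=\frac dV\,\mu^*,\qquad\kappa=\frac dV\,|\eta|_\zeta .$$
By the positivity of $\theta$ and the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
\kappa\ls(\alpha\nu)^{1/2},\qquad\alpha\ls\nu\ls d^{-2n-1}\mu .
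\end{equation}
Given $N$ and a measure $\omega$, put $A_\omega(z)=\int_DR(z,\zeta)^{-N-2}d(\zeta)^{-1}d\omega(\zeta)$.

\begin{proposition}\label{kernel}
Let $M<\infty$ and $N\ge2n+1$. There is a pluriharmonic $h$ such that $u=u_0-h$ satisfies $\int_\Omega|u|\le C_\Omega M$ for all $\Omega\Subset D$, and
$$\av_{B''(z)}|Eu|\ls M+A_\kappa(z),\qquad z\in D.$$
\end{proposition}
\begin{proof}
Let $q=\sum\chi_j(\zeta)q_j$ and $G=1+\langle q,\zeta-z\rangle=\sum\chi_jG_j$. Let $S=\sum_j\chi_j(\zeta)\sum_i\overline{dp_i(\zeta-z)}\,dp_i$, where the $p_i$ are those attached to $z_j$. We have
$$\langle S,\zeta-z\rangle\approx|\zeta-z|_\zeta^2,\quad|S|_\zeta\ls|\zeta-z|_\zeta,\quad|\db S|_\zeta\ls R(z,\zeta),\quad|\db q|_\zeta\ls1 .$$
The Berndtsson--Andersson kernel \cite{BA} with weight $G^L$ is
$$K=\sum_{k=0}^{n-1}c_kG^{L-k}\,\frac{S\wedge(\db S)^{n-1-k}\wedge(\db q)^k}{\langle S,\zeta-z\rangle^{n-k}}.$$
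For large $L$, \eqref{hefer} gives
\begin{equation}\label{K}
|\eta\wedge K|\ls|\zeta-z|_\zeta^{1-2n}R(z,\zeta)^{-N-2}\,\kappa/d(\zeta).
\end{equation}
Since $R(z,\zeta)\ge d(z)/d(\zeta)$, \eqref{cs} shows that $F=\int_D\eta\wedge K$ converges in $L^1_{loc}$, with local norms $O(M)$. Averaging \eqref{K} gives $\av_{B''(z)}|F|\ls A_\kappa(z)$.

We claim that $Eu_0-F$ is holomorphic. Fix $\Omega\Subset D$ and let $\chi=\sum_{d_j>\varepsilon}\chi_j$. For small $\varepsilon$ and $z\in\Omega$, we have $|G|<\frac12$ on the support of $1-\chi$. Replace $q$ by $q(1-\chi G)/(1-G)$, understood as $q$ where $\chi=1$. This form is holomorphic in $z$, and it changes $G$ into $\chi G$. The resulting kernel $K_\varepsilon$ has compact support in $\zeta$ and satisfies \eqref{K} uniformly. The formula of \cite{BA} says that $\phi-\int\db\phi\wedge K_\varepsilon$ is holomorphic on $\Omega$ for smooth $\phi$. By regularization this holds for $\phi=Eu_0$. Let $\varepsilon\to0$ to get the claim, and apply Lemma \ref{lines} with $H=Eu_0-F$.
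\end{proof}

\section{The Hardy classes}\label{S3}
We may assume $N$ large. Let $u$ be given by Proposition \ref{kernel}, and let $\tilde u(z)=\av_{B(z)}u\ge u(z)$. On compact sets $|\tilde u|\ls M$, so we need only consider points $z=x_t$. For $r\ge t$, \eqref{mono} and Lemma \ref{basic} give $R(x_r,\zeta)\gs R(x_t,\zeta)$ and $R(x_r,\zeta)\gs1+r/d(\zeta)$. Hence
\begin{equation}\label{path}
\int_t^TA_\omega(x_r)\,dr\ls\int_DR(x_t,\zeta)^{-N}\min\Bigl(1,\frac T{d(\zeta)}\Bigr)d\omega(\zeta).
\end{equation}

\subsection{Case of arbitrary type}
We prove Theorem \ref{gen}(b). Let $h$ be given by (L1) on $B''(z)$. If $B(w)\subset B'(z)$, then $\tilde u(w)=h(w)+O(\nu(B''(z)))$. Moreover,
$$t\sup_{B'(z)}|Eh|\ls t\av_{B''(z)}|Eu|+\nu(B''(z))\ls t\,(M+A_\nu(z)).$$
Thus $|\tilde u(x_r)-\tilde u(x_t)|\ls t(M+A_\nu(x_t))$ for $t\le r\le(1+c)t$, and $A_\nu$ is comparable at these points. Summing along a geometric sequence and using \eqref{path}, we get
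$$|\tilde u|\ls M+\cb_N\mu^* .$$
If $x$ is the boundary point nearest to $z$, then $R(x,\zeta)\le2R(z,\zeta)$, so
\begin{equation}\label{bdry}
\cb_N\omega(z)\le2^N\cb_N\omega(x).
\end{equation}
This proves Theorem \ref{gen}(b). Comparing $u$ with $h$ on $B(z)$ and using \eqref{cs}, we also obtain
\begin{equation}\label{poly}
\av_{B(z)}|u|\ls M+\cb_N\mu^*(z)\ls M\,d(z)^{-N}.
\end{equation}

\subsection{Case of finite type}
Fix $z=x_t$ and a large constant $Q$. Put $t_k=Q^kt$ and $w_k=x_{t_k}$ for $0\le k\le k_0$, where $k_0$ is the last index with $t_k\le t_*$. With $a=2nm$, let
$$\Sigma=\sum_{k=1}^{k_0}\nu(B_{s/2}(w_k)),\qquad I=\int R(z,\cdot)^{-N}d\nu,\qquad J=\int R(z,\cdot)^{-N+2a+m}d\kappa .$$
Both integrals are finite by \eqref{cs}.

\begin{lemma}\label{drift}
We have $u(z)\le C(M+J)-c\Sigma$.
\end{lemma}
\begin{proof}
For $t_k\le r\le t_{k+1}$ write $x_r=\lambda_rw_k$ with $\lambda_r\in\cc$. The ellipsoid $\lambda_rB(w_k)$ is centered at $x_r$. By \eqref{mono} it lies in $B''(x_r)$, and fills a proportion of it bounded below in terms of $Q$. So the $r$-derivative of $\av_{\lambda_rB(w_k)}u$ is $O(M+A_\kappa(x_r))$. For large $Q$, Lemma \ref{ft} gives $\lambda_{t_{k+1}}B(w_k)\subset B_{s/4}(w_{k+1})$. By (L3),
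$$\tilde u(w_k)\le\tilde u(w_{k+1})-c\,\nu(B_{s/2}(w_{k+1}))+C\int_{t_k}^{t_{k+1}}(M+A_\kappa(x_r))\,dr .$$
Sum over $k$ and use \eqref{path}.
\end{proof}

\begin{lemma}\label{tails}
We have $I\ls\Sigma+M+J$.
\end{lemma}
\begin{proof}
Write $R=R(z,\zeta)$. By Fubini's theorem,
$$I\ls\int_DR^{-N}\nu(B_{s/2}(\zeta))\,V(\zeta)^{-1}\,d\mathrm{vol}(\zeta).$$
For $\zeta=y_r$ in the collar, let $k$ be least with $Q^kt\ge C_1R^mr$, where $C_1$ is large. Since $t\ls Rr$, we have $k\ge1$ and $T:=Q^kt\approx R^mr$. If $k>k_0$, or if $\zeta$ is outside the collar, then $d(\zeta)\gs R^{-m}$. By \eqref{cs} these points contribute $O(M)$. Let $Z_k$, $1\le k\le k_0$, be the set of points with index $k$.

Let $\zeta\in Z_k$ and write $y_T=\lambda\zeta$. By Lemma \ref{ft}, $|z-\zeta|_{y_T}=O(C_1^{-1/m})$, and $\lambda B(\zeta)$ has radius $O(C_1^{-1/m})$ in the norm at $y_T$. Also $t+r=O(T/C_1)$, so $|x-y|=O(C_1^{-1/m})$, and
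$$x_T-y_T=z-\zeta+O(t+r)+O(T|x-y|).$$
Here the implied constants do not depend on $C_1$. For large $C_1$ it follows that
$$\lambda B(\zeta)\subset B_{s/2}(w_k),\qquad|\zeta-w_k|_{w_k}\ls1,\qquad V(w_k)\ls R^aV(\zeta).$$
The last two bounds give
\begin{equation}\label{Z}
\int_{Z_k}R^{-a}\,V(\zeta)^{-1}\,d\mathrm{vol}(\zeta)\ls1 .
\end{equation}

Take a bump function supported in $B(\zeta)$ and equal to $1$ on $B_{s/2}(\zeta)$. Integrate its Laplacian, for the norm $\|\cdot\|_\zeta$, against $u(w)=u(\lambda w)+(u(w)-u(\lambda w))$. The first term is controlled by the mass of $\theta$ on $\lambda B(\zeta)$. The second is controlled by integrating $Eu$ as in Lemma \ref{drift}. The ratios of volumes involved are $O(R^a)$, so
$$\nu(B_{s/2}(\zeta))\ls R^a\Bigl(\nu(B_{s/2}(w_k))+Mt_k+\int_r^{t_k}A_\kappa(y_\varrho)\,d\varrho\Bigr).$$
By \eqref{Z}, the first two terms contribute $O(\Sigma+M)$ to $I$. Estimate the third by \eqref{path}, with integration variable $\zeta'$. Since $t_k\ls R^mR(\zeta,\zeta')d(\zeta')$ and $R(z,\zeta')\le R\cdot R(\zeta,\zeta')$, we have
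\begin{multline*}
R^{-N+a}R(\zeta,\zeta')^{-N}\min\Bigl(1,\frac{t_k}{d(\zeta')}\Bigr)\\
\ls R^{-a}R(z,\zeta')^{-N+2a+m}\min\Bigl(\frac{t_k}{d(\zeta')},\frac{d(\zeta')}{t_k}\Bigr).
\end{multline*}
Apply \eqref{Z}, sum over $k$ and integrate against $\kappa$. The result is $O(J)$.
\end{proof}

The two lemmas give $u(z)\le C(M+J)-cI$. By \eqref{cs}, for every $\varepsilon>0$,
$$J\le\varepsilon I+C_\varepsilon\cb_{N-4a-2m}\mu(z).$$
Take $\varepsilon$ small. Since $N$ is arbitrary, this proves the pointwise bound of Theorem \ref{main}.

\subsection{Carleson measures}\label{carl}
The last step is classical. In finite type, the traces $P(x,t)$ on $bD$ of the polydiscs of \cite{McN,Co} make $bD$ a space of homogeneous type, and $\sigma(P(x,t))\approx V(x_t)/t$. Let $\mathcal M$ be its maximal operator. For $\zeta=x_t$, Lemma \ref{ft} shows that $\{y\in bD:R(y,\zeta)\le R\}$ lies in $P(x,CR^mt)$, which has measure $\ls R^aV(\zeta)/d(\zeta)$. So, for $N>a$ and $\phi\ge0$,
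$$\frac{d(\zeta)}{V(\zeta)}\int_{bD}R(\cdot,\zeta)^{-N}\phi\,d\sigma\ls\inf_{P(x,t)}\mathcal M\phi .$$
Carleson's lemma \cite{H2} and the maximal theorem now give, for $q\ge2$,
$$\int_{bD}\phi\,\cb_N\omega\,d\sigma\ls\|\omega\|\int_{bD}\mathcal M\phi\,d\sigma\ls q\|\omega\|\,\|\phi\|_{q/(q-1)}.$$
Thus $\|\cb_N\omega\|_q\ls q\|\omega\|$, and $\exp(c\cb_N\omega/\|\omega\|)\in L^1(bD)$. Together with \eqref{bdry} and $M\ls\|\mu\|$, this completes the proof of Theorem \ref{main}.

\section{The Nevanlinna class}\label{S4}
We prove the sufficiency in Theorem \ref{gen}(a). Assume $0<M<\infty$.

\subsection{Two $L^2$ estimates}
The first is local. Its proof uses the twisting of the minimal solution from \cite{BC}, with a weight like those used for the Ohsawa--Takegoshi theorem (see \cite{Bl}).

\begin{lemma}\label{loc}
Let $u$ be smooth and plurisubharmonic near $\overline\bb$, with Hessian $\theta$ and $\int_\bb|u|\le\lambda$. Let $Z$ be a holomorphic vector field near $\overline\bb$, and $a=\int_\bb\theta(Z,Z)$. There is a holomorphic $H$ on $\bb/2$ with $\int_{\bb/4}|Zu-H|\ls(\lambda a)^{1/2}$. Moreover,
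$$\int_{(\bb/8)\cap\{u\ge-\lambda\}}|Zu|^2\ls\lambda a+\Bigl(\int_\bb|Zu|\Bigr)^2 .$$
\end{lemma}
\begin{proof}
By (L2), $v=u/(C\lambda)-1$ satisfies $v\le0$ on $\bb/2$ and $\int_{\bb/2}e^{-v}\ls1$. Let $\theta_v$ be its Hessian, and let $F$ be $Zv$ minus its Bergman projection on $\bb/2$. Put $\tau=2-v-e^v\ge1$ and $\psi=-\log\tau$. As a function of $v$,
$$\psi'=(1+e^v)/\tau,\qquad\psi''=\psi'^2+e^v/\tau .$$
The function $Fe^\psi$ is orthogonal to the holomorphic functions in $L^2(e^{-\psi})$. We have $\db F=\theta_v(Z,\cdot)$, and the Hessian of $\psi$ is $\psi'\theta_v+\psi''|\partial v|^2$. H\"ormander's estimate, in the form valid for semipositive Hessians \cite{Bl}, gives
$$\int|F|^2e^\psi\le\int|\db F+F\db\psi|^2_{i\partial\db\psi}\,e^\psi\le\int\Bigl(\frac{\theta_v(Z,Z)}{\psi'}+|F|^2\frac{\psi'^2}{\psi''}\Bigr)e^\psi .$$
Now $e^\psi/\psi'\le1$, and
$$e^\psi(1-\psi'^2/\psi'')=\frac{e^v}{(1+e^v)^2+\tau e^v}\ge\frac{e^v}6 .$$
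Hence $\int_{\bb/2}|Zu-H|^2e^v\ls\lambda a$ for some holomorphic $H$. The Cauchy--Schwarz inequality gives the first assertion, and thus $\sup_{\bb/8}|H|\ls(\lambda a)^{1/2}+\int_\bb|Zu|$. The second assertion follows.
\end{proof}

\begin{lemma}\label{DF}
Let $\Omega\subset D$ be pseudoconvex, $\psi$ plurisubharmonic on $\Omega$, and $\omega$ a $\db$-closed $(0,1)$-form. Then $\db v=\omega$ has a solution with
$$\int_\Omega|v|^2e^{-\psi}\ls\int_\Omega|\omega|_z^2e^{-\psi},$$
provided the right side is finite.
\end{lemma}
\begin{proof}
The Donnelly--Fefferman estimate \cite{DF,Bl} gives this with $|\omega|_{i\partial\db\phi}$ in place of $|\omega|_z$, for any plurisubharmonic $\phi$ with $i\partial\phi\wedge\db\phi\ls i\partial\db\phi$. Take $\phi(z)=\log K_D(z,z)$, where $K_D$ is the Bergman kernel. By \cite[Theorem 12]{NPZ}, the Bergman metric is comparable to $|\cdot|_z$. Testing with $g_j$ and using \eqref{int} gives $K_D(z,z)\gs1/V(z)$. Cauchy's estimate for $K_D(\cdot,z)$ on $B''(z)$ then gives $|\partial\phi|_z\ls1$.
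\end{proof}

\subsection{Majorants}
A \emph{majorant} is a finite sum $W=c_0+\sum c_j|g_j|^2$ with $c_0>0$ and $c_j\ge0$. Its size is $[W]=c_0+\sum c_j\sigma_j$. The function $\log W$ is plurisubharmonic, and $W\approx W(z)$ on $B''(z)$. With $\Delta_E=E\overline E$, we have
$$\Delta_EW=\sum c_j|Eg_j|^2,\qquad|EW|^2\le W\Delta_EW .$$
For small $r>0$ and $\Psi\in C^2(\overline{D_r})$, two integrations by parts give
\begin{equation}\label{green}
\int_{D_r}(-\rho-r)\,\Delta_E\Psi=\int_{bD_r}\frac{|E\rho|^2}{|\nabla\rho|}\Psi\,d\sigma+O\Bigl(\int_{D_r}|\Psi|\Bigr),
\end{equation}
where the boundary density is $\approx1$. By \eqref{int}, \eqref{g1} and \eqref{green},
\begin{equation}\label{W}
\sup_r\int_{bD_r}W\,d\sigma+\int_DW+\int_Dd\,\Delta_EW\ls[W].
\end{equation}

Let $\Gamma(t)$ be the infimum of $[W]$ over the majorants for which some pluriharmonic $h$ on $D_{t/2}$ satisfies
$$\av_{B_j}|u_0-h|\le W(z_j)\qquad\text{whenever }d_j>t.$$

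\begin{proposition}\label{iter}
There are constants $L,t_1$, depending only on $D$, such that
$$\Gamma(Lt)\ls\delta\,\Gamma(t)+M/\delta\qquad(0<\delta<1,\ 0<t<t_1).$$
\end{proposition}

This implies the theorem. By \eqref{poly}, $\Gamma(t)\ls Mt^{-N}$. Choose $\delta$ so that $\Gamma(Lt)\le\frac12L^{-N}\Gamma(t)+CM$. Iterating from $L^{-k}t$ and letting $k\to\infty$ gives $\Gamma(t)\ls M$ for all small $t$. Choose corresponding $W_t$ and $h_t$. By (L2), $u_0-h_t\le CW_t$ on $D_{8t}$. The $h_t$ are bounded in $L^1_{loc}$, so a subsequence converges locally uniformly to a pluriharmonic $h$. By \eqref{W}, $\int_{bD_r}(u_0-h)^+d\sigma\ls M$ for all small $r$, as required.

\subsection{Proof of Proposition \ref{iter}}
Both sides involve only $u_0|_{D_{t/2}}$, and $\Gamma(t),\Gamma(Lt)$ depend continuously on it in $L^1$. By regularization we may therefore take $u_0$ smooth. Choose an almost optimal pair $(W_0,h_0)$ for $\Gamma(t)$, and replace $u_0$ by $u_0-h_0$. Adding a constant to $W_0$, we arrange that
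$$M\le\Gamma:=[W_0]\ls\Gamma(t)+M,\qquad W_0\ge\Gamma/2 .$$
Put $Y=(M\Gamma)^{1/2}$ and $a_j=\mu(B_j'')/\sigma_j$, so that $\sum a_j\sigma_j\ls M$. Put $T=Lt$ with $L$ large.

\smallskip\noindent\emph{Step 1: a new potential.}
For $d_j>4t$, covering $B_j''$ by balls $B_i$ gives $\av_{B_j''}|u_0|\ls W_0(z_j)$. Lemma \ref{loc}, with $Z=d_jE$, gives holomorphic functions $H_j$ with
$$d_j\av_{B_j'}|Eu_0-H_j|\ls(a_jW_0(z_j))^{1/2}.$$
Let $\Theta=\sum_{d_j>4t}\chi_jH_j$. On $B_i\cap D_{8t}$ we have $\db\Theta=\sum_j(H_j-H_i)\db\chi_j$. The differences are bounded pointwise by the mean value inequality. Hence $\int_{D_{8t}}d\,|\db\Theta|_z^2/W_0\ls M$. Lemma \ref{DF}, with $\psi=\log W_0-\log d$, gives $v$ such that $H=\Theta-v$ is holomorphic on $D_{8t}$ and $\int d\,|v|^2/W_0\ls M$.

Let $u=u_0-h$ be given by Lemma \ref{lines}. Then $|H(0)|\ls Y$, and $\int|u|\ls Y$ on a fixed large compact set. Since $W_0\ge\Gamma/2$, the numbers $\phi_j=d_j\av_{B_j''}|Eu|$ satisfy
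\begin{equation}\label{energy}
\sum_{d_j>32t}\phi_j^2\sigma_j/W_0(z_j)\ls M .
\end{equation}
By \eqref{W} and the Cauchy--Schwarz inequality, $\int_{r<d<2r}|Eu|\ls Y$ for every $r\ge64t$. Integration along the paths $x_r$ then gives
\begin{equation}\label{layers}
\int_{D_{T/2}}|u|\ls Y,\qquad\frac1T\int_{T/2<d<128T}|u|\ls\frac1T\int_{16T<d<32T}|u|+Y .
\end{equation}

\smallskip\noindent\emph{Step 2: a new majorant.}
Let $\lambda_j=\av_{B_j}|u|$. Run through the finitely many $j$ with $d_j>T$, in order of decreasing $d_j$, starting from the function $\delta W_0$. If the current function is less than $\lambda_j$ at $z_j$, add $\lambda_j|g_j|^2$ to it and put $j$ in a set $\mathcal J$. Call the result $W$, and let $\Lambda=\sum_{\mathcal J}\lambda_j\sigma_j$. Then
$$\Gamma(T)\le[W]=\delta\Gamma+\Lambda .$$
Since $Y\le\delta\Gamma+M/\delta$, it suffices to prove $\Lambda\ls M/\delta+Y$ under the assumption $\Lambda\ge\delta\Gamma$. In that case $[W]\le2\Lambda$.

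For $j\in\mathcal J$, the terms added before step $j$, including $\delta W_0$, total less than $\lambda_j$ at $z_j$. For each $i$, \eqref{int} and \eqref{g1} give $\sum_{d_j\ge d_i}\sigma_j|g_i(z_j)|^2\ls d_i^{-1}\int_D|g_i|^2\ls\sigma_i$. Hence
\begin{equation}\label{sel}
\sum_{j\in\mathcal J}\sigma_jW(z_j)\le C_0\Lambda .
\end{equation}

Put $y=u/W$. For $d_j>4T$ we have $\av_{B_j''}|u|\ls W(z_j)$. Apply the second part of Lemma \ref{loc} with $\lambda=2^kCW(z_j)$, $k\ge0$, and sum with weights $2^{-3k/2}$. Using $W\ge\delta W_0$ and \eqref{energy}, we obtain
\begin{equation}\label{en2}
\int_{D_{8T}}\frac{d\,|Eu|^2}{W(1+|y|)^{3/2}}\ls\sum_{d_j>4T}\sigma_j\Bigl(a_j+\frac{\phi_j^2}{W(z_j)}\Bigr)\ls\frac M\delta .
\end{equation}

\smallskip\noindent\emph{Step 3: Green's formula.}
For $\Psi=W\varphi(y)$, the chain rule gives
$$\Delta_E\Psi=(\varphi-y\varphi')\Delta_EW+\varphi'\theta(E,E)+\varphi''\,|Eu-yEW|^2/W .$$
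Let $e=\theta(E,E)+|Eu|^2W^{-1}(1+|y|)^{-3/2}$, so that $\int_{D_{8T}}d\,e\ls M/\delta$ by \eqref{en2}. Let $0<\varepsilon<1$.

First take $\varphi=(y^2+\varepsilon^2)^{1/2}$. Both $\varphi-y\varphi'$ and $y^2\varphi''$ lie in $[0,\varepsilon]$, so $\Delta_E\Psi\le3\varepsilon\Delta_EW+C_\varepsilon e$. By \eqref{green}, \eqref{W} and \eqref{layers},
\begin{equation}\label{L1}
\int_{bD_r}|u|\,d\sigma\ls\Xi:=\varepsilon\Lambda+C_\varepsilon M/\delta+Y\qquad(16T\le r\le32T).
\end{equation}

Next take $\varphi=(y^2+\varepsilon^2)^{1/4}$. Then
$$\varphi-y\varphi'=(y^2/2+\varepsilon^2)\varphi^{-3},\qquad\varphi''\ge-\tfrac14\varphi^{-3}.$$
Since $|Eu-yEW|^2\le3|Eu|^2+\frac32y^2W\Delta_EW$, it follows that
$$\Delta_E\Psi\ge\tfrac18|y|^{1/2}\Delta_EW-C_\varepsilon e .$$
Also $\Psi\le\varepsilon^{1/2}W+(W|u|)^{1/2}$. Thus \eqref{green} with $r=16T$, together with \eqref{W}, \eqref{layers} and \eqref{L1}, gives
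\begin{equation}\label{hardy}
\int_{D_{32T}}d\,|y|^{1/2}\Delta_EW\ls\varepsilon^{1/2}\Lambda+(\Lambda\Xi)^{1/2}+C_\varepsilon M/\delta .
\end{equation}

\smallskip\noindent\emph{Step 4: conclusion.}
By \eqref{sel}, the indices $j\in\mathcal J$ with $\lambda_j<W(z_j)/(2C_0)$ contribute at most $\Lambda/2$ to $\Lambda$. By \eqref{layers} and \eqref{L1}, those with $d_j\le64T$ or $d_j>t_*$ contribute $O(\Xi)$.

For each remaining index, $\av_{B_j}|y|\gs1$, and $\av_{B_j}y^2\ls1$ by (L2). H\"older's inequality gives $\av_{B_j}|y|^{1/2}\gs1$. By \eqref{g2}, the term $\lambda_j|Eg_j|^2$ of $\Delta_EW$ therefore contributes at least $c\lambda_j\sigma_j$ to the left side of \eqref{hardy}. Altogether,
$$\Lambda\ls\Xi+\varepsilon^{1/2}\Lambda+(\Lambda\Xi)^{1/2}+C_\varepsilon M/\delta .$$
Fixing $\varepsilon$ small, independently of $\delta$, we get $\Lambda\ls M/\delta+Y$. \qed

\section{Examples}\label{S5}
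We prove Theorem \ref{ex}. In the ball of $\cc^2$, a measure is Carleson when it gives mass $O(t^2)$ to the Kor\'anyi balls $P_t=\{|1-\langle z,\xi\rangle|<t\}$, $|\xi|=1$.

\subsection{The hypothesis is strictly weaker}
Let $X$ be the union of the lines $L_k=\{(1-w,2^kw)\}$, $k\ge1$, and let $\varepsilon_k=1/(1+4^k)$. The line $L_k$ meets the ball in the disc $|w-\varepsilon_k|<\varepsilon_k$, with area element $dA(w)/\varepsilon_k$. In the coordinate $\zeta=w/\varepsilon_k-1$ we have $1-\langle z,z'\rangle=\varepsilon_k(1-\zeta\overline{\zeta'})$. So $L_k\cap P_t$ has diameter $O(t)$ in $w$, and
$$\mu(P_t)\ls\sum_k\min(\varepsilon_k^2,t^3/\varepsilon_k)\ls t^2 .$$
Now let $\xi=(1,0)$, $v=(0,1)$ and $t\le c\varepsilon_k$. On the part of $L_k$ where $|w-t/2|<t/4$, we have $d\approx t$ and $|v|_z^2\approx1/t$, and $\theta(v,v)$ is a constant times $dA(w)$. Hence $\theta(v,v)/(d|v|_z^2)$ gives $P_t$ mass $\gs t^2\log(1/t)$. This proves (a).

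\subsection{The order of $p$ is optimal}
As in Rudin's examples \cite{Ru}, we pull back from the disc. Let $A$ consist, for each $k\ge1$, of $2^k$ equally spaced points on the circle of radius $1-2^{-k}$. Let $X=\{2z_1z_2\in A\}$.

If $a\in A$ and $1-|a|=\varepsilon$, the curve $2z_1z_2=a$ is an annulus of width $O(\sqrt\varepsilon)$ on which $d\ls\varepsilon$. Along it, the complex tangential derivative of $z_1z_2$ is $O(\sqrt\varepsilon)$. If it meets $P_t$, then $2z_1z_2=a+O(t+\sqrt{t\varepsilon})$ on $P_t$. So, for each $\varepsilon\le t$, at most $O(t/\varepsilon)$ curves meet $P_t$, each with mass $O(\varepsilon\sqrt{t\varepsilon})$. In all, $O(1)$ curves with $\varepsilon>t$ meet $P_t$, each with mass $O(t^2)$. Thus $\mu$ is a Carleson measure.

If $f\in\ch^p$ has divisor $qX$, $q\in\mathbb N$, then $|f|\le C_fd^{-2/p}$. Jensen's formula on the line $z_1=z_2$ gives
$$cq\log\frac1{1-r}\le\frac2p\log\frac1{1-r}+O(1)\qquad(r\to1).$$
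Hence $p\ls1/q$, which proves (b).

\subsection{Finite type cannot be dropped}
Let $\chi$ be smooth and convex on $[0,\infty)$, zero on $[0,1]$, with $\chi(1+r)=\exp(-|\log r|^{3/2})$ for small $r>0$. The domain
$$D=\{(z,w):|w|^2+\chi(|z|)<1\}$$
is smooth, bounded and convex. For a large integer $L$ put
$$\delta=e^{-L},\qquad N=\lceil8/\chi(1+\delta^3)\rceil,\qquad\text{so that }\log N\approx L^{3/2}.$$
For $|\omega|=1$, an integer $1\le k\le L/4$, and a unimodular $c=c_{\omega,k}$ to be chosen below, let
$$F_\omega(z)=e^{L\delta^{-2}(z\bar\omega-1)},\qquad\Phi_{\omega,k}=1-\bar\omega w^N\bigl(1-\delta^3+ce^{-k}F_\omega(z)\bigr).$$
If $(z,w)\in D$ and $|z|=1+r\ge1+\delta^3$, then $|w|^N\le e^{-4r/\delta^3}$ by the convexity of $\chi$, so $\Phi_{\omega,k}\ne0$. At a zero in $D$ we therefore have $|z|<1+\delta^3$, and then
\begin{equation}\label{zeros}
\delta^3<e^{-k}|F_\omega(z)|\le2/e,\qquad|z-\omega|<3\delta,\qquad|w|^N>1/2 .
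\end{equation}

Choose arcs $I_l$ of the unit circle with pairwise disjoint neighborhoods, and integers $L_l$ growing so fast that $|I_l|L_l^{1/2}\to\infty$. For $L=L_l$, let $\omega$ run through $7\delta$-spaced points of $I_l$. If the $L_l$ are large enough, all the discs $|z-\omega|<3\delta$ are disjoint. Let $X$ be the sum of the divisors of all the $\Phi_{\omega,k}$. It is locally finite by \eqref{zeros}, and $0\notin X$.

\smallskip\noindent\emph{The measure $\mu$ is Carleson.}
Fix $z$. At most one $\omega$ contributes zeros, and the corresponding values $v_k$ of $w^N$ satisfy
$$|v_k-\omega|\ls e^{-k}|F_\omega(z)|,\qquad|v_k-v_{k'}|\gs e^{-k}|F_\omega(z)|\quad(k<k').$$
So the masses $1-|v_k|$ at the points $v_k$ form a Carleson measure in the unit disc, with an absolute constant. This property passes to the $N$-th roots, since $|v_k|>1/2$. It then passes to the slice $|w|<r(z)$ of $D$, with masses $r(z)-|w|\ge d(z,w)$.

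On $X$ we have $|dw/dz|\le2L\delta^{-2}/N\le1$, so the area element of $X$ is $\ls dA(z)$. Fubini's theorem and Carleson's embedding theorem on the slices give
$$\int_D|g|^2d\mu\ls\int_{bD}|g|^2d\sigma$$
for $g$ holomorphic near $\overline D$. Apply this to the dilates of the $g_j$. By \eqref{int} and \eqref{g1}, $\|\mu\|<\infty$.

\smallskip\noindent\emph{No $\ch^p$ function has divisor $X$.}
Consider the disc $\zeta\mapsto(\zeta^N,\zeta)$, $|\zeta|^N\le1-\delta^3$. It passes through $0$ and stays at distance $\gs\delta^3/N$ from $bD$. Let $m_{\omega,k}$ be the mean of $\log|\Phi_{\omega,k}|$ over its boundary circle. The average of $m_{\omega,k}$ over $c$ equals the mean, over $|v|=1-\delta^3$, of
$$\log^+\frac{|v|\,e^{-k}|F_\omega(v)|}{|1-(1-\delta^3)\bar\omega v|}.$$
On the arc $|\arg(v\bar\omega)|\le\delta/2$, the denominator is at most $\delta$ and $|F_\omega|\ge e^{-L/4}$, so this function is at least $L/3$. Choose $c$ so that $m_{\omega,k}\gs L\delta$. Summing over $\omega\in I_l$ and over $k$ gives $\sum m_{\omega,k}\gs|I_l|L_l^2$.

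Suppose that $f\in\ch^p(D)$ has divisor $X$. Then $\log|f|\le C_f(1+|\log d|)$, which is $O(L_l^{3/2})$ on our disc. The function $f$ is divisible by the product of these $\Phi_{\omega,k}$, and $\Phi_{\omega,k}(0)=1$. The sub-mean value inequality for the quotient gives
$$c|I_l|L_l^2+\log|f(0)|\le C_f'L_l^{3/2}.$$
This is false for large $l$, which proves (c). \qed

\end{document}
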